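\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathbb E}
\newcommand{\DM}{D_{\mathbb M}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Approaching the Holevo Capacity with Length-$N$ Joint Measurements: Feedforward Removes the Dispersion Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A receiver that acts jointly on at most $N$ outputs of a classical-quantum (cq) channel generally falls short of the Holevo capacity $C$. We find how the shortfall scales with $N$, for mixed as well as pure output states. If each block of $N$ outputs may be measured in stages, with classical feedforward between blocks, then the capacity per block of every finite cq channel is $NC-\frac{\kappa}{2}\log N+O(\log\log N)$. Here $\kappa=0$ if the states of some capacity-achieving ensemble commute with their average, and $\kappa=1$ otherwise. If each block is measured only once, as in the model of Chung, Guha and Zheng, then every channel with $\kappa=1$ loses at least a constant times $\sqrt N$ bits per block, which is tight up to a factor $\sqrt{\log N}$. For such channels, coming within $\epsilon$ of $C$ takes joint measurements of length $\epsilon^{-2+o(1)}$ without feedforward and $(1+o(1))\frac{1}{2\epsilon}\log\frac1\epsilon$ with it. We also show that the largest gap between the Holevo capacity and Shor's adaptive capacity in dimension $d$ is $(1+o(1))\log\log d$.
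\end{abstract}

\section{Background and Motivation}

{\em How many channel outputs must a receiver detect jointly to come within $\epsilon$ of the Holevo capacity?} The coding theorem for cq channels \cite{holevo,sw} achieves the capacity $C$ with one measurement on an entire codeword. Long classical codes are cheap and large joint measurements are not. It is therefore natural to limit the size $N$ of the measurement and to leave the classical processing unrestricted.

Chung, Guha and Zheng \cite{cgz} studied the resulting capacity per block, $C_N$. For pure output states they proved that $NC-C_N=O(\sqrt{N\log N})$, with a constant governed by the channel dispersion. They asked for tighter bounds, for an extension to general cq channels, and for a measure of non-classicality that controls the rate of convergence. Finite-blocklength theory \cite{tt,wrg} does not supply a converse here. It concerns decoding one block with small error probability, whereas the measurement that defines $C_N$ may pass soft information to an outer decoder. A classical channel usually has positive dispersion, and yet it has $C_N=NC$.

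A limit on the size of the measurement does not require that each block be measured only once. Shor \cite{shor} introduced receivers that measure each signal separately but in stages, and that use the outcomes from other signals to choose the later stages. He showed that their capacity can exceed $C_1$, that it equals $C_1$ for two pure states, and that nothing is gained if no signal is ever revisited. The equality for two states was later extended to mixed states \cite{xiao,salazar}. These results suggest that feedforward is of modest use.

We show that for long blocks it reduces the loss from order $\sqrt N$ to order $\log N$. The amount of information that a block can deliver fluctuates by order $\sqrt N$. A receiver that must finish with each block at once has to pay for this fluctuation. With feedforward, each block can wait until the outer codes have narrowed down its input just enough for it to be decoded. The receiver must then find out when this moment has come, and doing so destroys $\frac12\log N$ bits of coherence. We prove that no receiver with feedforward avoids this cost, and we characterize the channels that incur it.

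The disappearance of the dispersion resembles the effect of variable-length codes with feedback \cite{ppv}, although our transmitter receives no feedback and uses a fixed length. Our construction builds on Shor's alternation of measurement and decoding, on multilevel coding \cite{imai}, on pinching \cite{hp,hayashi02}, and on Gram--Schmidt measurements \cite{ns,li}. Both converses use the recovery inequality of Junge {\it et al.} \cite{jrsww}.

\section{Receiver Models and Problem Statement}\label{sec:models}

A cq channel $W:x\mapsto\rho_x$ has a finite input alphabet $\X$ and output states on $\mathbb C^d$. For $\mathbf x\in\X^N$ we write $\rho_{\mathbf x}=\rho_{x_1}\otimes\cdots\otimes\rho_{x_N}$. Logarithms are to base 2.

\subsection{Blocks Measured Once}
In the concatenated scheme of \cite{cgz}, one measurement is applied to each block of $N$ outputs, and an arbitrary outer code is used over the induced classical channel. The capacity per block is
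\begin{equation}
C_N=\max I(X^N;Y),
\end{equation}
where the maximum is over distributions on $\X^N$ and over POVMs on $N$ outputs with outcome $Y$.

\subsection{Blocks Measured in Stages}
Split the outputs of $nN$ channel uses into $n$ consecutive blocks. A {\em receiver with feedforward} performs a finite sequence of steps. In each step it selects one block and applies a quantum instrument with finitely many outcomes to that block, possibly together with ancillas attached to that block alone. Both choices may depend on all earlier outcomes. No quantum operation ever involves two blocks.

Let $A_N$ be the supremum of the rates, in bits per block, at which such receivers attain vanishing average error probability as $n\to\infty$. Then $A_1$ is Shor's adaptive capacity $C_{1,A}$, and $A_N(W)=A_1(W^{\otimes N})$. Clearly
\begin{equation}
C_N\le A_N\le NC,\qquad A_{lN}\ge lA_N,\qquad C_{lN}\ge lC_N .
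\end{equation}
Our problem is to find the growth of $NC-A_N$ and $NC-C_N$.

\subsection{Organization of the Paper}
Section~\ref{sec:cq} defines the non-classicality index $\kappa$ and collects the tools we use. Section~\ref{sec:results} states the results and applies them to optical communication. Sections~\ref{sec:ach} and~\ref{sec:conv} prove the lower and upper bounds on $A_N$, and Section~\ref{sec:once} treats $C_N$. Open questions are discussed in Section~\ref{sec:disc}.

\section{Non-Classicality of a Classical-Quantum Channel}\label{sec:cq}

For a positive operator $\omega$, normalized or not, let $S(\omega)=-\Tr\omega\log\omega$. For a distribution $p$ on $\X$, put $\sigma_p=\sum_xp(x)\rho_x$ and $\chi(p)=S(\sigma_p)-\sum_xp(x)S(\rho_x)$, so that $C=\max_p\chi(p)$. All maximizers have the same average state $\sigma$, and \cite{sw01}
\begin{equation}\label{eq:radius}
D(\rho_x\|\sigma)\le C\quad\text{for all }x,
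\end{equation}
with equality on the support of every maximizer. We restrict the output space to the support of $\sigma$, so that $\sigma>0$.

Let $\mathcal N=\{x:[\rho_x,\sigma]\neq0\}$, and define
\begin{equation}
\kappa=\begin{cases}0,&p(\mathcal N)=0\text{ for some maximizer }p,\\ 1,&\text{otherwise.}\end{cases}
\end{equation}
Classical channels have $\kappa=0$. For a pure-state channel, an eigenvector of $\sigma$ that attains equality in \eqref{eq:radius} has eigenvalue $2^{-C}$. Hence $\kappa=0$ exactly when $\sigma$ is maximally mixed, that is, when the dispersion in \cite{cgz} vanishes. If $\kappa=1$, compactness gives a constant $\gamma>0$ such that
\begin{equation}\label{eq:gamma}
\chi(p)\ge C-\gamma\ \Longrightarrow\ p(\mathcal N)\ge\gamma .
\end{equation}

We use two standard entropy inequalities. For positive operators, $S(\omega+\omega')\le S(\omega)+S(\omega')$. For a state $\rho$ and a projective measurement $\{E_s\}$,
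\begin{equation}\label{eq:pinch}
\sum_sS(E_s\rho E_s)-S(\rho)\le H\big(\{\Tr E_s\rho\}_s\big).
\end{equation}

For a POVM $\mathcal M$, let $\mathcal M\rho$ be the outcome distribution, and let $\DM(\rho\|\tau)=\sup_{\mathcal M}D(\mathcal M\rho\|\mathcal M\tau)$. Write $F(\rho,\tau)=\|\sqrt\rho\sqrt\tau\|_1$, and let $\beta(t)=\frac\pi2(\cosh\pi t+1)^{-1}$, a probability density on $\mathbb R$. Specialized to measurements, \cite[Thm.~2.1 and Rem.~2.2]{jrsww} states the following. If the support of the state $\rho$ lies in that of the state $\tau$, then for every POVM $\mathcal M$ there is a state $\xi$ on the support of $\tau$ such that
\begin{align}
D(\rho\|\tau)-D(\mathcal M\rho\|\mathcal M\tau)
&\ge-2\int\beta(t)\log F\big(\rho,\tau^{-it/2}\xi\tau^{it/2}\big)\,dt\label{eq:rec1}\\
&\ge-2\log F(\rho,\bar\xi),\qquad\bar\xi=\int\beta(t)\,\tau^{-it/2}\xi\tau^{it/2}\,dt.\label{eq:rec2}
\end{align}
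The state $\xi$ is the Petz recovery of $\mathcal M\rho$. It does not depend on $t$ because $\mathcal M\rho$ and $\mathcal M\tau$ commute.

\section{The Gap to the Holevo Capacity}\label{sec:results}

\begin{thm}\label{thm:main}
{\it For every cq channel there is a constant $K$ such that, for all $N\ge4$,}
\begin{equation}
NC-\frac\kappa2\log N-\log\log N-K\ \le\ A_N\ \le\ NC-\frac\kappa2\log N+K .
\end{equation}
\end{thm}

\begin{thm}\label{thm:once}
{\it For every cq channel with $\kappa=1$ there are constants $c,K>0$ such that, for all sufficiently large $N$,}
\begin{equation}
c\sqrt N\ \le\ NC-C_N\ \le\ K\sqrt{N\log N}.
\end{equation}
\end{thm}

The new part of Theorem~\ref{thm:once} is the left inequality. The right one is the argument of \cite{cgz} with a mixed-state error exponent.

\begin{remark}
Let $\kappa=1$. By the two theorems and superadditivity, $A_N<NC$ for every $N$. As $\epsilon\to0$, the least $N$ with $A_N/N\ge C-\epsilon$ is $(1+o(1))\frac1{2\epsilon}\log\frac1\epsilon$, whatever the channel. The least $N$ with $C_N/N\ge C-\epsilon$ is $\Omega(\epsilon^{-2})$ and $O(\epsilon^{-2}\log\frac1\epsilon)$.
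\end{remark}

The method also applies to a single channel use.

\begin{thm}\label{thm:dim}
{\it Let $G(d)$ be the supremum of $C-A_1$ over all cq channels with outputs on $\mathbb C^d$. There is an absolute constant $c_1$ such that, for $d\ge16$,}
\begin{equation}
\log\log d-c_1\le G(d)\le\log\log d+\log\log\log d+c_1 .
\end{equation}
\end{thm}
\begin{IEEEproof}
Appendix~\ref{app:dim}.
\end{IEEEproof}

Consider next binary phase shift keying (BPSK) with coherent states $\ket{\pm\sqrt\E}$, where $\E$ is the mean photon number per mode. In \cite[Cor.~1]{cgz}, the Holevo limit on bits per photon is reached to within $o(1)$, as $\E\to0$, by blocks that contain $N\E=(\ln\frac1\E)^2(\ln\ln\frac1\E)^2$ photons. With feedforward, far fewer photons have to be detected jointly.

\begin{cor}\label{cor:bpsk}
{\it For the BPSK channel, let $\E\to0$ and $N=N(\E)$. The loss per photon, $(NC-A_N)/(N\E)$, tends to zero if $N\E/\log\log\frac1\E\to\infty$, and only if $N\E\to\infty$.}
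\end{cor}
\begin{IEEEproof}
Appendix~\ref{app:bpsk}.
\end{IEEEproof}

\section{Proof of the Lower Bound in Theorem~\ref{thm:main}}\label{sec:ach}

We first reduce the coding problem to a game played on one block. We then give a rule that decides when the block is ready to be decoded. A cautious use of this rule loses an extra $O(\log N)$ bits. To obtain the coefficient $\frac12$ we use it aggressively, check its answer, and fall back on the cautious strategy when the check fails.

\subsection{Multilevel Coding and a Betting Game}

A {\em list} is a family $\omega_1,\dots,\omega_M$ of positive operators on $\mathbb C^d$, where $M=2^R$. Its sum is $\bar\omega$ and its weight is $w=\Tr\bar\omega\le1$. Item $m$ occurs with probability $\Tr\omega_m$, and the receiver then holds $\omega_m/\Tr\omega_m$. A list with $w<1$ describes one branch of a larger process. Probabilities and expectations for it are not renormalized.

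A {\em labeling} is a bijection $\pi$ from the items to $\{0,1\}^R$, known to the receiver. The bits $z_1,\dots,z_R$ of the true label are revealed one at a time. Before $z_r$ is revealed, the receiver may apply an instrument, and it must announce a distribution $q_r$ on $\{0,1\}$. Its score is $\sum_r\log(2q_r(z_r))$. The {\em value} $v$ of the list is the supremum of the expected score, averaged over a uniformly random labeling.

To {\em bet on} a guess for the next $j$ bits means to announce the successive conditional probabilities of the equal mixture of that guess and the uniform distribution. These bits then score at least $j-1$ if the guess is right, and $-1$ otherwise.

\begin{lem}\label{lem:mlc}
{\it If $\omega_m=\rho_{f(m)}/M$ for some map $f$ into $\X$, then $A_1\ge v$.}
\end{lem}
\begin{IEEEproof}
Fix a labeling and a strategy with expected score at least $v-\epsilon$. Let $Z$ be the uniformly distributed label, and let $Y_r$ collect the outcomes obtained before $Z_r$ is revealed. Since $q_r$ is a function of $(Z_{<r},Y_r)$, Gibbs' inequality gives
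\[
I_r:=I(Z_r;Z_{<r},Y_r)\ge\Ex\log(2q_r(Z_r)).
\]
Draw $R$ independent, uniformly random binary codebooks of length $n$ and rates $\max\{I_r-\epsilon,0\}$. The $b$th bits of the $R$ chosen codewords form a label $z$, and the $b$th channel input is $f(\pi^{-1}(z))$. In round $r$ the receiver applies the $r$th instrument of the strategy to each signal separately, using the codewords decoded so far. It then decodes codeword $r$.

Suppose that a genie supplies the true earlier codewords. Then the $n$ triples $(Z_r,Z_{<r},Y_r)$ are i.i.d.\ and are independent of the unsent codewords of level $r$. By Shannon's random coding theorem, the error probability at level $r$ tends to zero. The actual receiver agrees with the genie-aided one until its first error, so a union bound over the $R$ levels shows that the rate $v-(R+1)\epsilon$ is achievable.
\end{IEEEproof}

\subsection{A Stopping Rule}

{\em Sectors} for a list are mutually orthogonal projectors $E_1,\dots,E_L$ that sum to the identity, together with numbers $\mu_s>0$ such that
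\begin{equation}\label{eq:sector}
E_s\bar\omega E_s\le\mu_sE_s .
\end{equation}
The receiver begins by measuring $s$, which leaves $\omega_m^s=E_s\omega_mE_s$. For an integer $J$, let $\Pi^s_{m,J}$ be the spectral projector of $\omega_m^s$ for the interval $[2^J\mu_s/M,\,2^{J+1}\mu_s/M)$, and put $\omega^s_{m,J}=\omega_m^s\Pi^s_{m,J}$. Since $\omega_m^s=\sum_J\omega^s_{m,J}$, we may treat the {\em level} $J$ as a random variable hidden from the receiver. By \eqref{eq:sector} we have $J\le R$. Moreover,
\begin{equation}\label{eq:Jbar}
\Ex[J]\ge\bar J-w,\qquad\text{where}\quad\bar J=\sum_{m,s}\Tr\,\omega_m^s\log\frac{M\omega_m^s}{\mu_s}.
\end{equation}

Fix a margin $k\ge1$, an integer. For $j=R-k,\dots,1$, {\em stage} $j$ is the moment at which $j$ label bits are still hidden. Let $\mathcal L_j$ be the set of $2^j$ items consistent with the bits revealed by then. Order the pairs $(j,m')$ with $m'\in\mathcal L_j$ by decreasing $j$, and then by increasing $m'$. Apply the Gram--Schmidt procedure to the ranges of the projectors $\Pi^s_{m',j+k}$ in this order, and let $G_{j,m'}$ project onto the new directions contributed by the pair $(j,m')$. These projectors are mutually orthogonal. Those of stage $j$ depend on the labeling only through the sets $\mathcal L_{j'}$ with $j'\ge j$, which are known at that stage.

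At stage $j$ the receiver measures $\{G_j,I-G_j\}$, where $G_j=\sum_{m'}G_{j,m'}$. It {\em stops} the first time that $G_j$ occurs, and until then it announces uniform distributions. After stopping, it can measure $\{G_{j,m'}\}_{m'}$ to obtain a guess $\hat m$. For a given item and labeling, all these measurements are coarse-grainings of one projective measurement.

\begin{lem}\label{lem:stop}
{\it (a) If $J>k$, the receiver stops at some stage $j\ge J-k$. (b) Averaged over the labeling, the probability that it stops and obtains $\hat m\ne m$ is at most $8\cdot2^{-k}w$.}
\end{lem}
\begin{IEEEproof}
The true item $m$ lies in every $\mathcal L_j$. Hence the range of $\Pi^s_{m,J}$ lies in the span of the projectors $G_{j,m'}$ up to and including the pair $(J-k,m)$. This proves (a).

For (b), fix $s$ and omit it from the notation. Let $\Sigma$ project onto the span of the ranges of $\Pi_{m',j+k}$ over all pairs with $m'\ne m$. Fix $J$ and put $\Sigma'=\sum_{J'>J}\Pi_{m,J'}$. At level $J$, a wrong guess can come only from a pair that precedes $(J-k,m)$, or from any pair with $m'\neq m$ if $J\le k$. The projectors of these pairs lie under $\Sigma\vee\Sigma'$, the projector onto the sum of the two ranges. So level $J$ contributes at most
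\[
\frac{2^{J+1}\mu}{M}\Tr\Pi_{m,J}(\Sigma\vee\Sigma')
\]
to the error probability.

Let $\{a_i\}$ be an orthonormal basis of the range of $\Sigma$ that diagonalizes $\Sigma\Sigma'\Sigma$, with eigenvalues $b_i$. The vectors $(I-\Sigma')a_i$ are orthogonal, have squared norms $1-b_i$, and span the range of $\Sigma\vee\Sigma'-\Sigma'$. Put $c_i=\|\Pi_{m,J}a_i\|^2$, so that $c_i\le1-b_i$. Then
\[
\Tr\Pi_{m,J}(\Sigma\vee\Sigma')=\sum_{i:\,b_i<1}\frac{c_i}{1-b_i}\le\sum_i(c_i+b_i)=\sum_{J'\ge J}\Tr\Pi_{m,J'}\Sigma .
\]
Summing a geometric series over $J$ shows that item $m$ contributes at most $4\Tr\omega_m\Sigma$.

Now fix the true label $z$ and average over the labeling. The projector $\Sigma$ is determined by the items that carry the other labels with the same first $k$ bits as $z$. Given these items, the item labeled $z$ is uniform among at least $M/2$ others. By \eqref{eq:sector},
\[
\Ex\Tr\omega_m\Sigma\le\frac{2\mu}{M}\,\Ex\rk\Sigma .
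\]
Stage $j$ involves fewer than $2^j$ other labels, each carrying a uniformly distributed item. Also $\rk\Pi_{m',J}\le M2^{-J}\mu^{-1}\Tr\omega_{m',J}$. Therefore
\[
\Ex\rk\Sigma\le\sum_j\frac{2^j}{M}\sum_{m'}\rk\Pi_{m',j+k}\le\frac{2^{-k}}{\mu}\Tr E_s\bar\omega .
\]
Summing over the $M$ labels $z$ and over $s$ gives (b).
\end{IEEEproof}

\subsection{A Cautious Strategy}

Define $\chi(\omega)=S(\bar\omega)-\sum_mS(\omega_m)+w\log M$. When the items are equally likely and $w=1$, this is the Holevo quantity of the list.

Every list with $w>0$ has {\em dyadic sectors}. Take $L=\lceil\log d\rceil+1$ and $\mu_s=2^{1-s}w$. Let $E_s$ be the spectral projector of $\bar\omega$ for $(\mu_s/2,\mu_s]$ if $s<L$, and for $[0,\mu_L]$ if $s=L$. Then $\sum_s\mu_s\Tr E_s\le3w$, so the log-sum inequality gives $-\sum_s\Tr(E_s\bar\omega)\log\mu_s\ge S(\bar\omega)-w\log3$. Together with \eqref{eq:pinch}, this yields
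\begin{equation}\label{eq:dyadic}
\bar J\ge\chi(\omega)-w\log(3L).
\end{equation}

\begin{lem}\label{lem:crude}
{\it Every list satisfies}
\[
v\ge\chi(\omega)-w\big(\log(R+1)+\log(\lceil\log d\rceil+1)+13\big).
\]
\end{lem}
\begin{IEEEproof}
If $R=0$ or $w=0$, then $v=\chi(\omega)=0$. Otherwise use the dyadic sectors and the margin $k=\lceil\log(R+1)\rceil$. On stopping, measure $\hat m$ and bet on the rest of its label. By Lemma~\ref{lem:stop}(a), the score is at least $J-k-1$ unless the guess is wrong. A wrong guess scores $-1\ge J-k-1-R$. By Lemma~\ref{lem:stop}(b),
\[
v\ge\Ex[J]-(k+1)w-8R2^{-k}w .
\]
Now apply \eqref{eq:Jbar} and \eqref{eq:dyadic}.
\end{IEEEproof}

\subsection{A Strategy with Verification and Restart}

\begin{prop}\label{prop:fine}
{\it Suppose that $\Tr\omega_m=1/M$ for all $m$, and that the sectors satisfy $\mu_s\Tr E_s\le4$ for all $s$. Put $\Gamma=\max\{4,R,L,\log d\}$. Then, for an absolute constant $c_0$,}
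\[
v\ge\bar J-\log\log\Gamma-c_0 .
\]
\end{prop}
\begin{IEEEproof}
Use the margin $k=\lceil\log\log\Gamma\rceil+3$, so that the error bound of Lemma~\ref{lem:stop} is at most $1/\log\Gamma$. Put $h=\lceil\log\Gamma\rceil$ and $h_j=\min\{h,j\}$.

On stopping at stage $j$, the receiver measures only the next $h_j$ bits $\hat u$ of the label of $\hat m$. That is, it measures the projectors $Q_{j,\hat u}$, where $Q_{j,\hat u}$ is the sum of the $G_{j,m'}$ over the items $m'\in\mathcal L_j$ whose next $h_j$ bits are $\hat u$. It bets on $\hat u$ and learns the true bits $u$. There are two cases.
\begin{itemize}
\item If $u=\hat u$, it completes the measurement of $\hat m$ and bets on the remaining bits.
\item If $u\ne\hat u$, it {\em restarts}. It plays the strategy of Lemma~\ref{lem:crude} on the residual list, which consists of the operators $Q_{j,\hat u}\omega_m^sQ_{j,\hat u}$ for the items $m$ consistent with all revealed bits.
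\end{itemize}
A restart can occur only if the complete measurement would have given a wrong guess. Its probability is therefore at most $1/\log\Gamma$.

Call a wrong guess {\em undetected} if $u=\hat u$. For a given item $m$, the probability of the outcome $(j,\hat m)$ depends on the labeling only through the sets $\mathcal L_{j'}$ with $j'\ge j$. Given these sets, two distinct items of $\mathcal L_j$ share their next $h_j$ bits with probability at most $2^{-h}$. An undetected error thus has probability at most $2^{-h}\le1/\Gamma$.

Without a restart or an undetected error, the score is at least $J-k-2$. With an undetected error it is at least $J-k-2-R$, and $R\le\Gamma$. With a restart it is $-1$ plus the score on the residual list. Appendix~\ref{app:restart} shows that
\begin{equation}\label{eq:restart}
\Ex[\text{residual score};\ \text{restart}]\ge\Ex[J;\ \text{restart}]-28 .
\end{equation}
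Hence $v\ge\Ex[J]-k-31$, and \eqref{eq:Jbar} completes the proof.
\end{IEEEproof}

\subsection{Application to $N$ Channel Uses}

Let $p$ achieve the capacity, with $p(\mathcal N)=0$ if $\kappa=0$. Let $p_{\min}$ be its least positive value, and let $M=2^R$ be the least power of two that is at least $p_{\min}^{-N}$. Round the numbers $Mp^{\otimes N}(\mathbf x)$ up or down to integers that sum to $M$. Form a list that contains $\rho_{\mathbf x}/M$ with these multiplicities. Then $\bar\omega\le2\sigma^{\otimes N}$, and every listed $\mathbf x$ has $D(\rho_{\mathbf x}\|\sigma^{\otimes N})=NC$.

Let $E_s$ be the spectral projector of $\sigma^{\otimes N}$ for $(2^{-s},2^{1-s}]$, and put $\mu_s=2^{2-s}$. There are $O(N)$ such sectors. They satisfy \eqref{eq:sector} and $\mu_s\Tr E_s\le4$. Since $-\sum_sE_s\log\mu_s\ge-\log\sigma^{\otimes N}-2$, we obtain
\[
\bar J\ge NC-2-\max_{\mathbf x}\Big(\sum_sS(E_s\rho_{\mathbf x}E_s)-S(\rho_{\mathbf x})\Big),
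\]
where the maximum is over the listed sequences.

If $\kappa=0$, each listed $\rho_{\mathbf x}$ commutes with every $E_s$, and the bracket vanishes. In general, \eqref{eq:pinch} bounds the bracket by the entropy of the integer $s$. This integer is within $1$ of the observable $-\log\sigma^{\otimes N}$, whose variance in a product state is $O(N)$. Its entropy is therefore at most $\frac12\log\big(2\pi e(\operatorname{Var}s+\frac1{12})\big)\le\frac12\log N+O(1)$.

Finally $\Gamma=O(N)$, because the dimension is $d^N$. Proposition~\ref{prop:fine} and Lemma~\ref{lem:mlc}, applied to $W^{\otimes N}$, give the lower bound in Theorem~\ref{thm:main}.

\section{Proof of the Upper Bound in Theorem~\ref{thm:main}}\label{sec:conv}

For $\kappa=0$ the claim is the Holevo bound. For $\kappa=1$ we bound $A_N$ by a measured relative entropy, and then show that measuring costs $\frac12\log N$ bits. The first step parallels the analysis of adaptive hypothesis testing in \cite{hayashi09}.

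\begin{lem}\label{lem:radius}
{\it For every cq channel and every state $\tau>0$, we have $A_1\le\max_x\DM(\rho_x\|\tau)$.}
\end{lem}
\begin{IEEEproof}
The POVM element of a complete record $y$ of outcomes is a product $\bigotimes_{b=1}^n\Lambda_{y,b}$. Fix a codeword $(x_1,\dots,x_n)$. Let $P$ be the distribution of $y$ under this codeword, and $P_\tau$ its distribution under $\tau^{\otimes n}$. Then
\[
D(P\|P_\tau)=\sum_{b=1}^n\sum_yP(y)\log\frac{\Tr\rho_{x_b}\Lambda_{y,b}}{\Tr\tau\Lambda_{y,b}} .
\]
For each $b$, the operators $\Lambda_{y,b}\prod_{b'\ne b}\Tr\rho_{x_{b'}}\Lambda_{y,b'}$ form a POVM on signal $b$. The $b$th term is the relative entropy of its outcome distributions under $\rho_{x_b}$ and $\tau$. Hence the mutual information between the message and $y$ is at most $n\max_x\DM(\rho_x\|\tau)$, and Fano's inequality finishes the proof.
\end{IEEEproof}

A unimodal density $f$ satisfies $\sum_{l\in\mathbb Z}f(\phi+2\pi l)\le\frac1{2\pi}+\sup f$. So if $t$ has density $\beta$ and $\nu\ne0$, then
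\begin{equation}\label{eq:wrap}
\text{the density of }\ \nu t/2\bmod2\pi\ \text{ is at most }\ \frac1{2\pi}\Big(1+\frac{\pi^2}{|\nu|}\Big).
\end{equation}

\begin{lem}\label{lem:phase}
{\it (a) For each $a\in\mathcal N$ there is a constant $K_a$ such that, whenever $a$ occurs $n\ge1$ times in $\mathbf x\in\X^N$,
\[
\DM(\rho_{\mathbf x}\|\sigma^{\otimes N})\le D(\rho_{\mathbf x}\|\sigma^{\otimes N})-\tfrac12\log n+K_a .
\]
(b) Let $\tau>0$ be a state with eigenvalues $\tau_0e^{-\nu l}$ and eigenprojectors $E_l$, where $\nu>0$ and $l$ ranges over a set of integers. For every pure state $\psi$,}
\[
\DM(\psi\|\tau)\le D(\psi\|\tau)+\log\max_l\Tr E_l\psi+\log(1+\pi^2/\nu).
\]
\end{lem}
\begin{IEEEproof}
By \eqref{eq:rec2}, it suffices in each case to bound the fidelity with an arbitrary state of the form $\bar\xi$.

(a) There are eigenvectors $\ket0,\ket1$ of $\sigma$, with distinct eigenvalues $\sigma_0,\sigma_1$, such that $\zeta=\bra0\rho_a\ket1\ne0$. Put $\nu=\ln(\sigma_0/\sigma_1)$ and $\ket\phi=\ket0+e^{i\phi}\ket1$. At each of the $n$ positions that carry $a$, apply the POVM with elements $\ket\phi\bra\phi\,d\phi/2\pi$, completed by the projector orthogonal to $\ket0$ and $\ket1$. Record $e^{-i\phi}$, or $0$ for the last outcome. Let $U$ be the average of the recorded values divided by $\zeta$. Let $\Theta\in(-\pi,\pi]$ be the argument of $U$, chosen uniformly at random if $U=0$.

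Under $\rho_{\mathbf x}$, the recorded values are independent with mean $\zeta$. Since $|\Theta|\le\pi|U-1|$, we get $\Ex_{\rho_{\mathbf x}}[1+n\Theta^2]\le1+\pi^2/|\zeta|^2$.

Conjugating any state by $(\sigma^{-it/2})^{\otimes N}$ multiplies all recorded values by $e^{-i\nu t/2}$. By \eqref{eq:wrap}, the density of $\Theta$ under $\bar\xi$ is bounded by a constant that depends only on $\nu$. Hence $\Ex_{\bar\xi}[(1+n\Theta^2)^{-1}]=O(n^{-1/2})$. Monotonicity of the fidelity and the Cauchy--Schwarz inequality now give
\[
F(\rho_{\mathbf x},\bar\xi)^2\le\Ex_{\rho_{\mathbf x}}[1+n\Theta^2]\;\Ex_{\bar\xi}[(1+n\Theta^2)^{-1}]=O(n^{-1/2}).
\]

(b) By \eqref{eq:wrap},
\[
\int\beta(t)\,\tau^{it/2}\psi\tau^{-it/2}dt\le(1+\pi^2/\nu)\sum_lE_l\psi E_l .
\]
Therefore $F(\psi,\bar\xi)^2=\Tr\psi\bar\xi\le(1+\pi^2/\nu)\max_l\Tr E_l\psi$.
\end{IEEEproof}

Let $\mathcal T$ be the set of types of sequences in $\X^N$. Apply Lemma~\ref{lem:radius} to $W^{\otimes N}$ with
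\[
\tau=\frac12\sigma^{\otimes N}+\frac1{2|\mathcal T|}\sum_{p\in\mathcal T}\sigma_p^{\otimes N}.
\]
Let $\mathbf x$ have type $p$. If $\chi(p)<C-\gamma$, then
\[
\DM(\rho_{\mathbf x}\|\tau)\le D(\rho_{\mathbf x}\|\sigma_p^{\otimes N})+\log(2|\mathcal T|)\le NC-\gamma N+O(\log N).
\]
Otherwise, by \eqref{eq:gamma}, some $a\in\mathcal N$ occurs at least $\gamma N/|\X|$ times. Lemma~\ref{lem:phase}(a) and \eqref{eq:radius} then give
\[
\DM(\rho_{\mathbf x}\|\tau)\le\DM(\rho_{\mathbf x}\|\sigma^{\otimes N})+1\le NC-\tfrac12\log N+O(1).
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:once}}\label{sec:once}

The idea of the converse is to rotate the letter states slightly toward $\sigma$. If a single measurement comes close to the capacity, then the output entropy is nearly maximal, and the rotation must lower it. On the other hand, a nearly optimal measurement forces an approximate commutation relation that makes the output entropy insensitive to the rotation.

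\subsection{Nearly Optimal Measurements Force Approximate Commutation}

\begin{lem}\label{lem:comm}
{\it There is a concave nondecreasing function $\varphi$, depending only on $|\X|$ and satisfying $\varphi(\delta)\to0$ as $\delta\to0$, with the following property. Let $X\sim p$ on $\X$, and let a system $B$ of any finite dimension be in the state $\tau_a$ when $X=a$. Put $\alpha_a=p(a)\tau_a$ and $\alpha=\sum_a\alpha_a$. If a POVM on $B$ has outcome $Y$ and $\delta=I(X;B)-I(X;Y)$, then
\[
\sum_a\big\|[\alpha_a,\log\alpha]\big\|_1\le\varphi(\delta).
\]
Here $\log\alpha$ is taken on the support of $\alpha$.}
\end{lem}
\begin{IEEEproof}
Let $\varphi_0(u)$ be the supremum of $|f'(0)|$ over the functions $f$ that are analytic and bounded by $2$ on the strip $|\operatorname{Im}t|<1$ and satisfy $\int_{\mathbb R}\beta|f|\le u$. These constraints are convex in $(f,u)$ and invariant under multiplying $f$ by a phase, so $\varphi_0$ is concave. It is nondecreasing and bounded. By Montel's theorem and the identity theorem, $\varphi_0(u)\to0$ as $u\to0$.

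The quantity $\delta$ is the $p$-average of the nonnegative differences $D(\tau_a\|\alpha)-D(\mathcal M\tau_a\|\mathcal M\alpha)$. Apply \eqref{eq:rec1} to each of them, and use $-2\log F(\rho,\rho')\ge\frac14\|\rho-\rho'\|_1^2$. This gives states $\xi_a$ with
\[
\int\beta(t)\,\big\|\alpha^{it/2}\alpha_a\alpha^{-it/2}-p(a)\xi_a\big\|_1dt\le2\sqrt\delta .
\]
Since $\alpha_a\le\alpha$, we can write $\alpha_a=\alpha^{1/2}\Lambda\alpha^{1/2}$ with $\|\Lambda\|\le1$. H\"older's inequality then gives $\|\alpha^{it/2}\alpha_a\alpha^{-it/2}\|_1\le1$ throughout the strip. So for any operator $O$ with $\|O\|\le1$, the function
\[
f(t)=\Tr O\big(\alpha^{it/2}\alpha_a\alpha^{-it/2}-p(a)\xi_a\big)
\]
is admissible with $u=2\sqrt\delta$. Its derivative at zero is $\frac i2\Tr O[\ln\alpha,\alpha_a]$. Hence $\varphi(\delta)=2|\X|(\log e)\,\varphi_0(2\sqrt\delta)$ has the stated properties.
\end{IEEEproof}

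\subsection{The Converse}

Take any input $X=(X_1,\dots,X_N)$ with output system $B$, and any POVM with outcome $Y$. Put $\Delta=NC-I(X;Y)$. We may assume that $\Delta\le\sqrt N$ and that $N$ is large. Let $\bar p$ be the average of the marginals of $X$. Since $I(X;B)\le N\chi(\bar p)$, \eqref{eq:gamma} gives $\bar p(\mathcal N)\ge\gamma$.

{\em The rotation.} For $a\in\mathcal N$, let $O_a$ be the Hermitian operator $i[\rho_a,\log\sigma]$ scaled to have norm $1$. For other letters let $O_a=0$. Put $\rho_a^\theta=e^{i\theta O_a}\rho_ae^{-i\theta O_a}$. The derivative of $\Tr\rho_a^\theta\log\sigma$ at $\theta=0$ is $\Tr O_a\,i[\rho_a,\log\sigma]$, which is positive for $a\in\mathcal N$. So there is a constant $\lambda>0$, depending only on $W$, such that for all small $\theta\ge0$,
\begin{equation}\label{eq:slope}
\sum_a\bar p(a)\Tr(\rho_a^\theta-\rho_a)\log\sigma\ge\lambda\theta .
\end{equation}
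Also $F(\rho_a,\rho_a^\theta)\ge|\Tr\rho_ae^{i\theta O_a}|\ge\cos\theta$, and hence
\begin{equation}\label{eq:close}
\tfrac12\|\rho_{\mathbf x}^\theta-\rho_{\mathbf x}\|_1\le\theta\sqrt N .
\end{equation}

By the Alicki--Fannes--Winter inequality \cite{winter}, a change of at most $\epsilon$ in trace distance changes a conditional entropy of one letter by at most
\[
g(\epsilon)=2\epsilon\log|\X|+(1+\epsilon)H_{\sf B}\big(\tfrac\epsilon{1+\epsilon}\big),
\]
where $H_{\sf B}$ is the binary entropy. Fix a constant $\epsilon\in(0,1)$ with $\varphi(\epsilon+2g(\epsilon))\le\lambda/2$. Put $\theta_1=\epsilon/\sqrt N$ and $k=\lfloor\Delta/\epsilon\rfloor+1\le N$.

{\em Revealing a few letters.} For a set $\mathcal S$ of positions, let
\[
\delta_i=I(X_i;B|X_{\mathcal S})-I(X_i;Y|X_{\mathcal S})=H(X_i|Y,X_{\mathcal S})-H(X_i|B,X_{\mathcal S})\ge0 .
\]
Expand $I(X;B)-I(X;Y)\le\Delta$ by the chain rule, in a uniformly random order of the positions. All terms are nonnegative, so one of the first $k$ has mean at most $\Delta/k$. Hence there is a set $\mathcal S$ with $|\mathcal S|<k$ and $\frac1N\sum_i\delta_i\le\Delta/k\le\epsilon$.

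Keep the input distribution, the POVM and $\mathcal S$ fixed, and replace each $\rho_a$ by $\rho_a^\theta$. By \eqref{eq:close},
\begin{equation}\label{eq:disc}
\frac1N\sum_i\delta_i(\theta)\le\epsilon+2g(\epsilon)\qquad\text{for }0\le\theta\le\theta_1 .
\end{equation}
Let $\Phi(\theta)$ be the conditional entropy $S(B|X_{\mathcal S})$ for the rotated channel.

{\em The entropy must decrease.} Let $\bar\rho^\theta$ be the average output state. At $\theta=0$, \eqref{eq:radius} gives $D(\bar\rho^0\|\sigma^{\otimes N})\le NC-I(X;B)\le\Delta$. Therefore
\[
\Phi(0)\ge S(\bar\rho^0)-k\log|\X|\ge-\Tr\bar\rho^0\log\sigma^{\otimes N}-\Delta-k\log|\X| .
\]
On the other hand, $\Phi(\theta_1)\le S(\bar\rho^{\theta_1})\le-\Tr\bar\rho^{\theta_1}\log\sigma^{\otimes N}$. By \eqref{eq:slope},
\begin{equation}\label{eq:drop}
\Phi(0)-\Phi(\theta_1)\ge\lambda N\theta_1-\Delta-k\log|\X| .
\end{equation}

{\em The entropy changes slowly.} Condition on a value of $X_{\mathcal S}$, and let $\alpha$ be the conditional output state at parameter $\theta$. For each position $i$, write $\alpha=\sum_a\alpha_{i,a}$, where $\alpha_{i,a}$ collects the inputs with $X_i=a$. With $O_a^{(i)}$ acting on position $i$,
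\[
\frac{d\alpha}{d\theta}=\sqrt{-1}\,\sum_{i,a}[O_a^{(i)},\alpha_{i,a}] .
\]
The eigenvalues and eigenvectors of $\alpha$ can be chosen analytic in $\theta$. So $S(\alpha)$ is continuous, and outside finitely many points of $[0,\theta_1]$ it satisfies
\[
\Big|\frac{dS(\alpha)}{d\theta}\Big|=\Big|\Tr\frac{d\alpha}{d\theta}\log\alpha\Big|\le\sum_{i,a}\big\|[\alpha_{i,a},\log\alpha]\big\|_1 .
\]
Apply Lemma~\ref{lem:comm} for each $i$ and each value of $X_{\mathcal S}$, and then average. Concavity of $\varphi$ and \eqref{eq:disc} give $|\Phi'(\theta)|\le\lambda N/2$. Thus $\Phi(0)-\Phi(\theta_1)\le\lambda N\theta_1/2$. Comparing with \eqref{eq:drop}, we find
\[
\Delta+(\Delta/\epsilon+1)\log|\X|\ge\tfrac12\lambda\epsilon\sqrt N .
\]
This proves that $\Delta\ge c\sqrt N$ for large $N$.

\subsection{Achievability}

Let $p$ achieve the capacity, and put $\Psi(s)=\log\sum_xp(x)\Tr\rho_x^{1-s}\sigma^s$. Hayashi \cite{hayashi07} showed that, for every $M$ and every $s\in[0,1]$, some code of length $N$ with $M$ codewords has average error probability at most $4M^s2^{N\Psi(s)}$. By Taylor's theorem, $\Psi(s)\le-sC+K's^2$ on $[0,\frac12]$ for some constant $K'>0$. Take $s=\sqrt{(\log N)/N}$ and $M=\lfloor2^{NC-(K'+1)\sqrt{N\log N}}\rfloor$. The error probability is then at most $4/N$. As in \cite{cgz}, Fano's inequality gives $C_N\ge(1-4/N)\log M-1$, which completes the proof of Theorem~\ref{thm:once}.

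\section{Discussions}\label{sec:disc}

For channels with $\kappa=1$, the quadratic growth of the measurement length in $1/\epsilon$ found in \cite{cgz} is unavoidable when each block is measured once, and it is removed when blocks can be revisited. In both models, the obstruction we use is the failure of the signal states to commute with the optimal output state. With feedforward, this one property determines the leading correction to the capacity. The proof of Lemma~\ref{lem:radius} uses only the product form of the POVM elements, so the upper bound in Theorem~\ref{thm:main} holds even for measurements that are merely separable across blocks.

The gain has a price. Each block must be stored coherently while the outer codes are decoded, although stored blocks never interact. The construction uses $O(N)$ rounds. It controls the size of the joint measurements but not their gate complexity, and its constants are too large to be useful for short blocks.

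Three questions remain open. First, we do not know whether the $\log\log N$ term in Theorem~\ref{thm:main} is necessary. In our scheme it balances the decoding margin against the cost of a restart. Second, Theorem~\ref{thm:once} leaves a factor $\sqrt{\log N}$, and we expect the achievability bound to be the tight one. Third, Theorem~\ref{thm:once} does not cover $\kappa=0$. That class contains channels with $C_N=NC$, but it also contains channels whose states commute with $\sigma$ and not with one another.

\appendices

\section{Proof of the Restart Estimate \eqref{eq:restart}}\label{app:restart}

A restart {\em branch} is specified by the sector $s$, the stage $j$, the outcome $\hat u$, and the $R-j+h_j$ revealed label bits. Fix a branch and a labeling. Put $Q=Q_{j,\hat u}$, and let $\mathcal L'$ be the set of $M'=2^{j-h_j}$ items consistent with the revealed bits. The residual list is $\omega'_m=Q\omega_m^sQ$ for $m\in\mathcal L'$. Denote its sum by $\bar\omega'$ and its weight by $w'$. Branches with $w'=0$ contribute nothing.

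Neither $Q$ nor $\mathcal L'$ changes when labels are permuted within $\mathcal L'$. Given $Q$ and $\mathcal L'$, the hidden bits therefore form a uniformly random labeling, and Lemma~\ref{lem:crude} applies. Let $P_{\rm r}\le1/\log\Gamma$ be the restart probability, which is the sum of $\Ex[w']$ over all branches. The total loss incurred in Lemma~\ref{lem:crude} is at most
\begin{equation}\label{eq:loss1}
P_{\rm r}\,(2\log(2\Gamma)+13)\le10 .
\end{equation}
It remains to bound $\chi(\omega')$ from below.

{\em The individual operators have small rank.} In this paragraph, merge all levels $J\le0$ into level $0$, which can only increase $J$. For $0\le J\le R$, let $t_{m,J}=\Tr Q\omega^s_{m,J}$. The operator $Q\omega^s_{m,J}Q$ has rank at most $4\cdot2^{-J}/\mu_s$. For $J\ge1$ this follows from $\Tr\omega_m=1/M$, and for $J=0$ from $\mu_s\Tr E_s\le4$. Subadditivity of $S$, followed by the log-sum inequality over the $M'(R+1)$ pairs $(m,J)$, gives
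\begin{align}
w'\log M'-\sum_mS(\omega'_m)
&\ge\sum_{m,J}t_{m,J}\Big(J+\log\frac{\mu_sM't_{m,J}}{4}\Big)\notag\\
&\ge\sum_{m,J}t_{m,J}J+w'\log\frac{\mu_sw'}{4(R+1)} .\label{eq:rank}
\end{align}

{\em Their sum is spread out.} For $m\in\mathcal L'$, the levels $J>j+k$ were included at earlier stages, so $Q$ annihilates them. Put $\tilde\omega_m=\sum_{J\le j+k}\omega^s_{m,J}$ and $T=\sum_{m\in\mathcal L'}\tilde\omega_m$. Then $\bar\omega'=QTQ$, and Jensen's inequality gives
\begin{equation}\label{eq:spread}
S(\bar\omega')\ge w'\log\frac{w'}{\Tr\bar\omega'^2}\ge w'\log\frac{w'}{\Tr T^2}.
\end{equation}
For a fixed branch, $\mathcal L'$ is a uniformly random set of $M'$ items. We have $\|\tilde\omega_m\|\le2^{j+k+1}\mu_s/M$, $\|\sum_m\tilde\omega_m\|\le\mu_s$ and $\sum_m\Tr\tilde\omega_m\le1$. Since $2^j\le2^hM'$,
\begin{equation}\label{eq:second}
\Ex\Tr T^2\le\frac{M'}{M}\cdot\frac{2^{j+k+1}\mu_s}{M}+\Big(\frac{M'}{M}\Big)^2\mu_s\le\Big(\frac{M'}{M}\Big)^2\mu_s2^{h+k+2}.
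\end{equation}

{\em Summing over the branches.} Put $y=\sqrt{4(R+1)\Tr T^2/\mu_s}$. Adding \eqref{eq:rank} and \eqref{eq:spread} gives
\[
\chi(\omega')\ge\sum_{m,J}t_{m,J}J-2w'\log(y/w').
\]
After averaging over the labeling and summing over the branches, the first term is at least $\Ex[J;\text{restart}]$. There are at most $LR2^h$ choices of $(s,j,\hat u)$, and for each of them at most $M/M'$ strings of revealed bits. By \eqref{eq:second}, together with $2^h\le2\Gamma$ and $2^k\le16\Gamma$,
\[
\sum_{\rm branches}\Ex[y]\le LR2^h\sqrt{(R+1)2^{h+k+4}}\le\Gamma^8 .
\]
The log-sum inequality now yields
\[
2\sum_{\rm branches}\Ex\big[w'\log(y/w')\big]\le2P_{\rm r}\log(\Gamma^8/P_{\rm r})\le18 .
\]
Together with \eqref{eq:loss1}, this proves \eqref{eq:restart}.

\section{Proof of Theorem~\ref{thm:dim}}\label{app:dim}

By \eqref{eq:radius} and Carath\'eodory's theorem, some capacity-achieving distribution $p$ uses at most $d^2$ letters. Let $M$ be the power of two in $[d^4,2d^4)$. Round $p$ to a distribution $\tilde p$ whose values are multiples of $1/M$, with $\|\tilde p-p\|_1\le d^{-2}$. Fannes' inequality gives $\chi(\tilde p)\ge C-O(1)$. Form the list that contains each $\rho_x/M$ with multiplicity $M\tilde p(x)$. Its dyadic sectors satisfy $\mu_s\Tr E_s\le3$, and $\Gamma=O(\log d)$. Lemma~\ref{lem:mlc}, Proposition~\ref{prop:fine} and \eqref{eq:dyadic} give
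\[
A_1\ge C-\log\log d-\log\log\log d-O(1).
\]

For the other direction, put $L=\lfloor\log(d+1)\rfloor$. Divide $2^L-1$ basis vectors into groups of sizes $2^l$, for $0\le l<L$, with projectors $E_l$. Let $\sigma=\sum_l2^{-l}E_l/L$. The inputs are the sign vectors $x$, and the outputs are
\[
\ket{\psi_x}=\sum_ix_i\sqrt{\bra i\sigma\ket i}\,\ket i .
\]
Their uniform average is $\sigma$, and $D(\psi_x\|\sigma)=S(\sigma)$ for all $x$. Hence $C=S(\sigma)$. Since $\Tr E_l\psi_x=1/L$, Lemma~\ref{lem:radius} and Lemma~\ref{lem:phase}(b) with $\nu=\ln2$ give $A_1\le C-\log L+O(1)$.

\section{Proof of Corollary~\ref{cor:bpsk}}\label{app:bpsk}

In the basis of even and odd cat states, the BPSK signals are $\sqrt{1-q}\,\ket0\pm\sqrt q\,\ket1$, where $q=(1-e^{-2\E})/2\le\E$. Thus $\sigma=\operatorname{diag}(1-q,q)$. Let $E_l$ project onto the states of $N$ modes in which exactly $l$ modes are odd. For every input sequence, $l$ has the binomial distribution $\mathrm{Bin}(N,q)$.

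Take the list of all $2^N$ sequences, with sectors $E_l$ and $\mu_l=q^l(1-q)^{N-l}$. Then $\mu_l\Tr E_l\le1$ and $\bar J=NC-H(\mathrm{Bin}(N,q))$. For $N\ge3$, Proposition~\ref{prop:fine} and Lemma~\ref{lem:mlc} give
\[
NC-A_N\le\tfrac12\log\big(2\pi e(N\E+1)\big)+\log\log(N+1)+c_0 .
\]
The right side is $o(N\E)$ if $N\E/\log\log\frac1\E\to\infty$.

Conversely, suppose that $N\E$ stays bounded along a sequence $\E\to0$. Replacing $N$ by a multiple of itself does not decrease $A_N/N$, so we may also assume that $N\E\ge1$. Lemma~\ref{lem:radius} and Lemma~\ref{lem:phase}(b), with $\nu=\ln\frac{1-q}{q}\to\infty$, give
\[
NC-A_N\ge-\log\max_l\Pr[\mathrm{Bin}(N,q)=l]-o(1).
\]
Along a subsequence, the binomial distribution converges to a Poisson distribution with mean at least $1$. The right side therefore stays bounded away from zero, and so does the loss per photon.

\end{document}
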